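\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,palatino,framed}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\accept}{\textsf{accept}}
\newcommand{\reject}{\textsf{reject}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{User-Level Locally Private Uniformity Testing\\ via Two Hadamard Matrices}
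\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonne, Gentle, and Singhal showed that uniformity over a domain of size $k$ can be tested to distance $\alpha$, under \emph{user-level} $\eps$-local differential privacy and without shared randomness, by $\tilde O(k^{3/2}/(m\alpha^2\eps^2))$ users holding $m\le\sqrt k/\alpha^2$ samples each. Their proof combines two protocols, and uses the Berry--Esseen theorem, a subgaussian maximal inequality, and negative association.

We give a short, self-contained proof with one protocol, one statistic, and no tail bound other than Chebyshev's inequality. The new step is to query two mutually unbiased Hadamard matrices in place of one. The argument treats the symmetric and the one-bit versions of the theorem together, removes the logarithmic factor from both, and applies directly to every domain size and every reference distribution.
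\end{abstract}

\section{Introduction}

Suppose that $n$ users each hold $m$ independent samples from an unknown distribution $\p$ on $k$ elements, and that a server wants to know whether $\p$ is uniform or $\alpha$-far from uniform. Under \emph{user-level} local differential privacy (LDP), a user's message must reveal little about their entire batch of samples. A phone reporting on a day of activity, for instance, must protect the whole day at once.

Canonne, Gentle, and Singhal~\cite{CGS26} introduced this problem. They proved that a batch of $m$ samples divides the number of users needed by $m$, up to a logarithmic factor, even if the users share no randomness and all run the same code. Their starting point is simple: a user evaluates one column of a Hadamard matrix on their samples, and privately reports the majority of the resulting signs. Much of their proof then deals with the distributions on which this report is too weak, and with the users' random choice of columns.

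\begin{framed}\itshape
\noindent Is a single majority bit per user, analyzed by a single variance computation, enough to prove the whole theorem?
\end{framed}

\noindent We show that it is, once the users have twice as many columns to choose from.

\subsection{Overview of our Results and Techniques}

The main result of~\cite{CGS26} is the following. That paper assumes $m\le\sqrt k/\alpha^2$ throughout, since a user with many more samples could run a test alone.

\begin{theorem}[{\cite[Section~5]{CGS26}}]\label{thm:cgs}
Let $\alpha\in(0,1]$ and $1\le m\le\sqrt k/\alpha^2$, and let $\eps>0$ be small. Private-coin, user-level $\eps$-LDP uniformity testing is possible with
\[
n=O\!\left(\frac{k^{3/2}\log(k/r)}{m\alpha^2\eps^2}\right)
\]
users, both by an asymmetric protocol with one-bit messages (for $r=\eps$) and by a symmetric protocol with $O(\log k)$-bit messages (for $r=\eps\alpha m$).
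\end{theorem}

\noindent We prove it in a stronger form.

\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:intro}
Let $\alpha,\eps\in(0,1]$ and $1\le m\le\sqrt k/\alpha^2$. Both parts of Theorem~\ref{thm:cgs} hold with
\[
n=O\!\left(\frac{k^{3/2}}{m\alpha^2\eps^2}\right),
\]
and with any known distribution $\q$ in place of the uniform one. Messages in the symmetric protocol have fewer than $\log_2k+4$ bits.
\end{theorem}

To explain the idea, we first recall the obstacle met in~\cite{CGS26}. A Hadamard column $f_j$ turns a user's samples into $m$ signs with mean $\theta_j$ proportional to $\ip{f_j}{\p-\q}$, and Parseval's identity gives $\sum_j\theta_j^2\gtrsim\alpha^2$ when $\p$ is far from $\q$. Taking the majority amplifies a small mean by about $\sqrt m$, but no mean can exceed $1$. The total signal is therefore of order
\begin{equation}\label{eq:signal}
\sum_j \min(m\theta_j^2,1),
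\end{equation}
and the theorem needs this to be of order $m\alpha^2$. If $\p-\q$ is a multiple of a single column, however, the sum is at most $1$.

\paragraph{Why does a second matrix help?}
We add a second Hadamard matrix whose columns all have correlation about $\pm1/\sqrt k$ with those of the first. The bad example above is then spread evenly over the new columns. More generally, an uncertainty principle shows that no set of $\sqrt k/2$ columns carries more than three quarters of $\sum_j\theta_j^2$. So either $\sqrt k/2$ terms of~\eqref{eq:signal} equal $1$, or the untruncated terms already sum to $\Omega(m\alpha^2)$. Both cases suffice, because $m\alpha^2\le\sqrt k$ is exactly the regime of the theorem.

\paragraph{What is no longer needed?}
The proof is shorter than that of~\cite{CGS26} in three places.
\begin{itemize}
\item To catch very biased columns,~\cite{CGS26} runs a second protocol, analyzes it with a maximal inequality, and divides the users or the privacy budget between the two. This is the source of the logarithm. All of it is replaced by Lemma~\ref{lem:spread}.
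\item The bias of the majority is bounded there in three regimes, by Cantelli's inequality, a coupling, and the Berry--Esseen theorem. We compute one derivative (Lemma~\ref{lem:majority}).
\item The server's test is analyzed there twice, with binomial fourth moments for fixed groups of users and with negative association for random groups. We take the inner product of two independent estimates, so only second moments appear and one calculation covers both cases (Lemma~\ref{lem:test}).
\end{itemize}

\subsection{Prior work}

Without privacy, uniformity testing takes $\Theta(\sqrt k/\alpha^2)$ samples~\cite{Paninski08}. Under LDP with $m=1$ and $\eps\le1$, private-coin protocols take $\Theta(k^{3/2}/(\alpha^2\eps^2))$ users~\cite{ACFT19,ACT20,ACFST21}. Hadamard matrices were used for locally private inference in~\cite{ASZ19,ACFT19}, and with one-bit messages in~\cite{AS19,ACFST21}. With several samples per user, distribution learning was studied in~\cite{ACLST21,ALS23}, testing in a large-sample regime in~\cite{Vuursteen24}, and non-private Gaussian mean testing in~\cite{CN26}.

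The closest work is~\cite{CGS26}, which contains the only earlier proof of Theorem~\ref{thm:cgs} that we know of. We keep the outline of its first protocol: a Hadamard query, a majority, randomized response, and a mean test. Up to constants, the statement of Lemma~\ref{lem:majority} is also from~\cite[Section~4.1]{CGS26}.

Our tools are known as well. The derivative in Lemma~\ref{lem:majority} is an instance of the Margulis--Russo formula (see~\cite[Chapter~8]{ODonnell14}). Uncertainty principles for pairs of bases are due to Donoho and Stark~\cite{DS89} and Elad and Bruckstein~\cite{EB02}. Indyk~\cite{Indyk07} and Guruswami, Lee, and Razborov~\cite{GLR10} used mutually unbiased bases to spread the mass of a vector, and Lemma~\ref{lem:spread} adapts the Gram matrix argument of~\cite[Section~3]{GLR10}. Our two bases come from the standard inner-product bent function~\cite{Rothaus76}. Redundant frames, in the form of Kashin's representation, have been used for private mean estimation~\cite{CKO20}. The statistic in Lemma~\ref{lem:test} is the one used by Diakonikolas, Kane, and Pensia~\cite{DKP23} for Gaussian mean testing. Our contribution is the observation that the uncertainty principle controls~\eqref{eq:signal} in the whole regime of Theorem~\ref{thm:cgs}, and the short proof that results.

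\paragraph{Organization}
Section~\ref{sec:prelims} fixes the model. Section~\ref{sec:bit} compresses a batch of samples to one bit, ignoring privacy. Section~\ref{sec:private} makes the bit private and proves the theorem, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Throughout, $k\ge2$ and $m\ge1$ are integers, $[k]=\{1,\dots,k\}$, and $a\land b=\min(a,b)$. Distributions and functions on a finite set are viewed as vectors, with $\ip fv=\sum_xf(x)v(x)$ and $\dtv(\p,\q)=\frac12\|\p-\q\|_1$. A \emph{sign} is a $\{-1,1\}$-valued random variable; its law is determined by its mean. We write $\mathbf e_j$ for the $j$th standard basis vector and $\preceq$ for the positive semidefinite order.

\subsection{Differential Privacy}

\begin{definition}[User-level LDP; see~\cite{KLNRS11,CGS26}]
A randomized map $Q$ from $[k]^m$ to a finite set is \emph{user-level $\eps$-LDP} if $\Pr[Q(x)=y]\le e^\eps\Pr[Q(x')=y]$ for all batches $x,x'\in[k]^m$ and all outputs $y$.
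\end{definition}

\emph{Randomized response}~\cite{Warner65} flips a sign with probability $1/(e^\eps+1)$. This multiplies its mean by
\[
\rho:=\frac{e^\eps-1}{e^\eps+1},
\]
and $\rho\ge\eps/4$ when $\eps\le1$.

\subsection{Identity and Uniformity Testing}

A reference distribution $\q$ on $[k]$ is known to everyone. The users hold independent batches drawn from $\p^{\otimes m}$, and each sends the server one message, without interaction. The protocol \emph{tests identity to $\q$} if, with probability at least $2/3$, the server outputs \accept{} when $\p=\q$ and \reject{} when $\dtv(\p,\q)\ge\alpha$. Uniformity testing is the case of uniform $\q$. A protocol is \emph{private-coin} if the users' randomness is independent, and \emph{symmetric} if they all apply the same randomized map.

\subsection{Two Elementary Facts}

First, no eigenvalue of a square matrix exceeds its largest absolute row sum in modulus, as one sees from the largest coordinate of an eigenvector. Second, for every integer $\ell\ge0$,
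\begin{equation}\label{eq:central}
\left(4^{-\ell}\binom{2\ell}{\ell}\right)^{2}
=\prod_{i=1}^{\ell}\frac{(2i-1)^2}{4i^2}
\ge\prod_{i=1}^{\ell}\frac{4i-3}{4i+1}
=\frac1{4\ell+1},
\end{equation}
because $(2i-1)^2(4i+1)=4i^2(4i-3)+1$.

\section{One-Bit Compression via Two Hadamard Matrices}\label{sec:bit}

In this section $m$ is odd. Let $s=2^t$ be the power of two with $\sqrt k\le s<2\sqrt k$. Identify $[k]$ with any subset of $D:=\F_2^t\times\F_2^t$, and extend $\p$ and $\q$ by zero to all $s^2$ points of $D$. The users' queries are the $d:=2s^2<8k$ functions
\begin{equation}\label{eq:queries}
f_{a,b,c}(y,z):=(-1)^{a\cdot y+b\cdot z+c\,(y\cdot z)},
\qquad a,b\in\F_2^t,\quad c\in\F_2,
\end{equation}
which we list as $f_1,\dots,f_d$. Those with $c=0$ are the columns of the usual Hadamard matrix, and those with $c=1$ form the second one. Algorithm~\ref{alg:bit} answers a query with one bit. Subtracting $\ip{f_j}{\q}$ makes that bit fair when $\p=\q$, whatever $k$ and $\q$ are.

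\begin{algorithm}[htbp]
\caption{One-bit answer to a query (non-private)}\label{alg:bit}
\begin{algorithmic}
\Require Index $j\in[d]$; samples $x_1,\dots,x_m\in[k]$
\For{$h=1$ to $m$}
\State Independently draw a sign $\xi_h$ with mean $\frac12\bigl(f_j(x_h)-\ip{f_j}{\q}\bigr)\in[-1,1]$
\EndFor
\State \Return $\sign(\xi_1+\dots+\xi_m)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}[One-bit compression]\label{prop:bit}
Let $\beta_j$ be the expected output of Algorithm~\ref{alg:bit} on index $j$ and a batch drawn from $\p^{\otimes m}$, and let $\beta=(\beta_1,\dots,\beta_d)$.
\begin{itemize}
\item If $\p=\q$, then $\beta=0$.
\item If $\dtv(\p,\q)\ge\alpha$, then $\|\beta\|_2^2\ge\frac1{16}\bigl(m\alpha^2\land\sqrt k\bigr)$.
\end{itemize}
\end{proposition}

We need two lemmas, both proved at the end of the section. The first concerns a single query, and the second adds up the queries.

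\begin{lemma}[Majority amplifies bias]\label{lem:majority}
Let $m$ be odd, and let $g(\theta):=\E[\sign(\xi_1+\dots+\xi_m)]$ for independent signs $\xi_1,\dots,\xi_m$ with mean $\theta\in[-1,1]$. Then $g(0)=0$ and $g(\theta)^2\ge\frac18(m\theta^2\land1)$.
\end{lemma}

\begin{lemma}[Uncertainty principle]\label{lem:spread}
For every $v\in\R^D$,
\[
\sum_{j=1}^d\bigl(\ip{f_j}{v}^2\land1\bigr)\ge\frac12\bigl(s^2\|v\|_2^2\land s\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:bit}]
On index $j$, the signs $\xi_h$ are independent with mean $\theta_j=\frac12\ip{f_j}{\p-\q}$, so $\beta_j=g(\theta_j)$. This is $0$ if $\p=\q$. In general, put $v:=\frac{\sqrt m}2(\p-\q)$, so that $m\theta_j^2=\ip{f_j}{v}^2$. Lemma~\ref{lem:majority} gives
\begin{equation}\label{eq:onequery}
\beta_j^2\ge\tfrac18\bigl(\ip{f_j}{v}^2\land1\bigr).
\end{equation}
Sum over $j$ and apply Lemma~\ref{lem:spread}. The claim follows because $s\ge\sqrt k$ and, by Cauchy--Schwarz, $s^2\|v\|_2^2\ge\|v\|_1^2=m\,\dtv(\p,\q)^2$.
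\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:majority}]
Write $m=2\ell+1$, and for a moment let each sign have its own mean. The majority equals $\xi_h$ if the other $2\ell$ signs are tied, and does not depend on $\xi_h$ otherwise. The derivative of its expectation with respect to the mean of $\xi_h$ is thus the probability of that tie. By the chain rule and~\eqref{eq:central},
\[
g'(\theta)=m\binom{2\ell}{\ell}\left(\frac{1-\theta^2}{4}\right)^{\ell}
\ge\sqrt{\frac m2}\,(1-\theta^2)^\ell .
\]
Hence $g$ is nondecreasing. For $\theta^2\le1/m$ we have $(1-\theta^2)^\ell\ge1-\ell/m\ge1/2$, and so $g'(\theta)\ge\sqrt{m/8}$. Since $g$ is odd by symmetry, $g(0)=0$ and $|g(\theta)|\ge\sqrt{m/8}\,\bigl(|\theta|\land m^{-1/2}\bigr)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Multiplying two of the functions~\eqref{eq:queries} adds their indices. Their inner product is therefore $\sum_{y,z}f_{a,b,c}(y,z)$, where $(a,b,c)$ is the sum of the two indices. If $c=0$, this is $s^2$ when $a=b=0$ and is $0$ otherwise. If $c=1$, the sum over $z$ vanishes unless $y=b$, and the total is $\pm s$. So the $f_j$ form two orthogonal bases of $\R^D$, with squared norms $s^2$ and with inner products $\pm s$ between the bases. Parseval's identity in each basis gives
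\begin{equation}\label{eq:parseval}
\sum_{j=1}^d\ip{f_j}{v}^2=2s^2\|v\|_2^2 .
\end{equation}
Let $S:=\{j:\ip{f_j}{v}^2>1\}$. If $|S|\ge s/2$, the terms $j\in S$ already prove the lemma. Otherwise, let $F$ be the matrix with rows $f_j$, $j\in S$. The absolute row sums of $FF^\top$, and hence its eigenvalues, are at most $s^2+s|S|\le\frac32s^2$. Therefore
\[
\sum_{j\in S}\ip{f_j}{v}^2=\|Fv\|_2^2\le\tfrac32s^2\|v\|_2^2 .
\]
By~\eqref{eq:parseval}, the terms $j\notin S$, which are not truncated, sum to at least $\frac12s^2\|v\|_2^2$.
\end{proof}

\section{Symmetric Private Testing via Sample Splitting}\label{sec:private}

We now add randomized response and the server's test. The symmetric and asymmetric protocols differ only in how a user gets their query.

\begin{theorem}[Private-coin user-level LDP identity testing]\label{thm:main}
Let $k\ge2$, $m\ge1$, $\alpha\in(0,1]$, and $\eps>0$, and let $\q$ be a distribution on $[k]$. Algorithm~\ref{alg:main} is a private-coin, user-level $\eps$-LDP protocol that tests identity to $\q$ with
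\[
n=O\!\left(\frac{k^{3/2}}{\rho^2\,(m\alpha^2\land\sqrt k)}\right)
\]
users. Its asymmetric version sends one bit per user, and its symmetric version sends fewer than $\log_2k+4$ bits per user.
\end{theorem}

\noindent Taking $\eps\le1$ and $m\le\sqrt k/\alpha^2$ gives Theorem~\ref{thm:intro}, and hence Theorem~\ref{thm:cgs}.

\begin{algorithm}[htbp]
\caption{User-level LDP identity test}\label{alg:main}
\begin{algorithmic}
\Require $m$ odd (if $m$ is even, each user first discards one sample)
\State $\gamma^2\gets\frac{\rho^2}{16}\bigl(m\alpha^2\land\sqrt k\bigr)$,\quad $N\gets\lceil40\sqrt d/\gamma^2\rceil$,\quad $n\gets2Nd$
\For{each user $i\in[n]$}
\State Draw $J_i\in[d]$ uniformly (symmetric), or take $J_i\in[d]$ with $J_i\equiv i \bmod d$ (asymmetric)
\State Run Algorithm~\ref{alg:bit} on index $J_i$, and apply randomized response to obtain $Y_i$
\State Send $(J_i,Y_i)$ (symmetric), or $Y_i$ alone (asymmetric)
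\EndFor
\State \textbf{Server:}
\State $A\gets\frac1N\sum_{i\le n/2}Y_i\,\mathbf e_{J_i}$,\quad $B\gets\frac1N\sum_{i>n/2}Y_i\,\mathbf e_{J_i}$
\State \Return \reject{} if $\ip AB\ge\gamma^2/2$, and \accept{} otherwise
\end{algorithmic}
\end{algorithm}

In the symmetric version the messages are i.i.d., so the server may number them at random and the users need no identifiers. The following lemma analyzes the server in both versions.

\begin{lemma}[Mean testing from one coordinate per user]\label{lem:test}
Let $d\ge1$ and $N\ge40\sqrt d/\gamma^2$ be integers, where $\gamma>0$, and let $\mu\in\R^d$. Let $(J_i,Y_i)\in[d]\times\{-1,1\}$, for $i\le n=2Nd$, be independent pairs with $\E[Y_i\mid J_i]=\mu_{J_i}$, where the $J_i$ follow either rule of Algorithm~\ref{alg:main}. Then the server's test has these guarantees.
\begin{itemize}
\item If $\mu=0$, it outputs \accept{} with probability at least $3/4$.
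\item If $\|\mu\|_2\ge\gamma$, it outputs \reject{} with probability at least $3/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Under either rule, $A$ and $B$ are i.i.d., and $\sum_{i\le n/2}\Pr[J_i=j]=N$ for every $j$. Hence $\E[A]=\mu$ and, by independence and $Y_i^2=1$,
\[
\Sigma:=\Cov(A)=\frac1{N^2}\sum_{i\le n/2}\Cov(Y_i\,\mathbf e_{J_i})
\preceq\frac1{N^2}\sum_{i\le n/2}\E\bigl[\mathbf e_{J_i}\mathbf e_{J_i}^\top\bigr]
=\frac1N I_d .
\]
The statistic $Z:=\ip AB$ has $\E[Z]=\|\mu\|_2^2$ and $\E[Z^2]=\tr\bigl(\E[AA^\top]\,\E[BB^\top]\bigr)=\tr\bigl((\Sigma+\mu\mu^\top)^2\bigr)$. Thus
\[
\Var[Z]=\tr(\Sigma^2)+2\mu^\top\Sigma\mu\le\frac d{N^2}+\frac{2\|\mu\|_2^2}N .
\]
In both cases of the lemma, a wrong answer requires $|Z-\E[Z]|\ge\frac12\max(\gamma^2,\|\mu\|_2^2)$. By Chebyshev's inequality, this has probability at most
\[
\frac{4d}{N^2\gamma^4}+\frac8{N\gamma^2}\le\frac1{400}+\frac15<\frac14 .\qedhere
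\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discarding a sample changes $m$ by a factor of at most $2$, so assume that $m$ is odd.

\emph{Privacy.} The index $J_i$ does not depend on the data. Given $J_i$ and any batch, each value of $Y_i$ has probability between $1/(e^\eps+1)$ and $e^\eps/(e^\eps+1)$. Replacing the batch therefore changes the probability of any message by a factor of at most $e^\eps$.

\emph{Correctness.} We have $\E[Y_i\mid J_i]=\mu_{J_i}$ for $\mu:=\rho\beta$. By Proposition~\ref{prop:bit}, $\mu=0$ if $\p=\q$, and $\|\mu\|_2\ge\gamma$ if $\dtv(\p,\q)\ge\alpha$. By Lemma~\ref{lem:test}, the server is correct with probability at least $3/4$.

\emph{Cost.} Since $\gamma^2\le\sqrt d$, we have $N\le41\sqrt d/\gamma^2$ and $n\le82\,d^{3/2}/\gamma^2$. This is the stated bound, as $d<8k$. A message has one bit in the asymmetric version, and $\log_2d+1<\log_2k+4$ bits in the symmetric one.
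\end{proof}

\begin{remark}[Public coins]
The same analysis recovers the one-bit public-coin bound $n=O(k/(m\alpha^2\eps^2))$ of~\cite[Section~3]{CGS26}, for $\eps\le1$ and $m\le k/\alpha^2$. As in~\cite{ACFT19}, use random queries: replace~\eqref{eq:queries} by $d=32$ shared, independent, uniformly random functions $f_j\colon[k]\to\{-1,1\}$, and set $\gamma^2:=\rho^2m\alpha^2/(16k)$. If $\p=\q$, then $\mu=0$ for every choice of queries. If $\dtv(\p,\q)\ge\alpha$, then $X:=\ip{f_j}{v}^2$ has $\E[X]=\|v\|_2^2\ge m\alpha^2/k$ and $\E[X^2]\le3\|v\|_2^4$. The Paley--Zygmund inequality gives $\Pr[X\ge\E[X]/2]\ge\E[X]^2/(4\E[X^2])\ge1/12$. So, by~\eqref{eq:onequery}, $\|\mu\|_2\ge\gamma$ except with probability $(11/12)^{32}<1/12$. Applying Lemma~\ref{lem:test} conditionally on the queries, $O(1/\gamma^2)$ users give error at most $1/4+1/12=1/3$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

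With two mutually unbiased Hadamard matrices, majority bits keep a constant fraction of the signal $m\alpha^2$ for all $m\le\sqrt k/\alpha^2$. One quadratic test then proves both parts of the theorem of~\cite{CGS26}, with no logarithmic loss.

\paragraph{Future work.}
Theorem~\ref{thm:intro} matches the known lower bound when $m=1$~\cite{ACT20}. We make no claim of optimality for larger $m$. Indeed, as observed in~\cite{CGS26}, $O(1/\eps^2)$ users suffice once $m$ is a large enough multiple of $\sqrt k/\alpha^2$, whereas Theorem~\ref{thm:main} levels off at $O(k/\eps^2)$. It would be interesting to determine the optimal number of users between these two ends.

\begin{thebibliography}{99}\small

\bibitem{ACFST21}
J.~Acharya, C.~L. Canonne, C.~Freitag, Z.~Sun, and H.~Tyagi.
Inference under information constraints III: Local privacy constraints.
\emph{IEEE J. Sel. Areas Inf. Theory}, 2021. arXiv:2101.07981.

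\bibitem{ACFT19}
J.~Acharya, C.~L. Canonne, C.~Freitag, and H.~Tyagi.
Test without trust: Optimal locally private distribution testing.
\emph{AISTATS}, 2019. arXiv:1808.02174.

\bibitem{ACLST21}
J.~Acharya, C.~L. Canonne, Y.~Liu, Z.~Sun, and H.~Tyagi.
Distributed estimation with multiple samples per user: Sharp rates and phase transition.
\emph{NeurIPS}, 2021.

\bibitem{ACT20}
J.~Acharya, C.~L. Canonne, and H.~Tyagi.
Inference under information constraints I: Lower bounds from chi-square contraction.
\emph{IEEE Trans. Inf. Theory}, 2020.

\bibitem{ALS23}
J.~Acharya, Y.~Liu, and Z.~Sun.
Discrete distribution estimation under user-level local differential privacy.
\emph{AISTATS}, 2023.

\bibitem{AS19}
J.~Acharya and Z.~Sun.
Communication complexity in locally private distribution estimation and heavy hitters.
\emph{ICML}, 2019. arXiv:1905.11888.

\bibitem{ASZ19}
J.~Acharya, Z.~Sun, and H.~Zhang.
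Hadamard response: Estimating distributions privately, efficiently, and with little communication.
\emph{AISTATS}, 2019.

\bibitem{CGS26}
C.~L. Canonne, A.~Gentle, and V.~Singhal.
Uniformity testing under user-level local privacy.
\emph{ITCS}, LIPIcs 362, article 33, 2026. arXiv:2510.18379.

\bibitem{CN26}
C.~L. Canonne and Nimitt.
Distributed Gaussian mean testing under communication constraints: messages, samples, and coins.
arXiv:2605.29426, 2026.

\bibitem{CKO20}
W.-N. Chen, P.~Kairouz, and A.~\"Ozg\"ur.
Breaking the communication-privacy-accuracy trilemma.
\emph{NeurIPS}, 2020.

\bibitem{DKP23}
I.~Diakonikolas, D.~M. Kane, and A.~Pensia.
Gaussian mean testing made simple.
\emph{SOSA}, 2023. arXiv:2210.13706.

\bibitem{DS89}
D.~L. Donoho and P.~B. Stark.
Uncertainty principles and signal recovery.
\emph{SIAM J. Appl. Math.}, 1989.

\bibitem{EB02}
M.~Elad and A.~M. Bruckstein.
A generalized uncertainty principle and sparse representation in pairs of bases.
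\emph{IEEE Trans. Inf. Theory}, 2002.

\bibitem{GLR10}
V.~Guruswami, J.~R. Lee, and A.~Razborov.
Almost Euclidean subspaces of $\ell_1^N$ via expander codes.
\emph{Combinatorica}, 2010. arXiv:0709.0887.

\bibitem{Indyk07}
P.~Indyk.
Uncertainty principles, extractors, and explicit embeddings of $\ell_2$ into $\ell_1$.
\emph{STOC}, 2007.

\bibitem{KLNRS11}
S.~P. Kasiviswanathan, H.~K. Lee, K.~Nissim, S.~Raskhodnikova, and A.~Smith.
What can we learn privately?
\emph{SIAM J. Comput.}, 2011.

\bibitem{ODonnell14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{Paninski08}
L.~Paninski.
A coincidence-based test for uniformity given very sparsely sampled discrete data.
\emph{IEEE Trans. Inf. Theory}, 2008.

\bibitem{Rothaus76}
O.~S. Rothaus.
On ``bent'' functions.
\emph{J. Combin. Theory Ser. A}, 1976.

\bibitem{Vuursteen24}
L.~Vuursteen.
Optimal private and communication constraint distributed goodness-of-fit testing for discrete distributions in the large sample regime.
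arXiv:2411.01275, 2024.

\bibitem{Warner65}
S.~L. Warner.
Randomized response: A survey technique for eliminating evasive answer bias.
\emph{J. Amer. Statist. Assoc.}, 1965.

\end{thebibliography}
\end{document}
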